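\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newtheorem{problem}{Open Problem}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\var}{var}

\begin{document}

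\title[H\"older functions and paths of finite length]{H\"older functions and paths of finite length in interpolation percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Y_x)_{x\in\X}$ be countably many independent Poisson point processes on $\R$ with arbitrary intensities. For $\X\subset\R$, Zerner determined when there is a continuous function $f$ with $f(x)\in\Y_x$ for all $x$. We determine when $f$ can be chosen $\alpha$-H\"older, for every $0<\alpha<1$ and every countable metric space $\X$. We also give a necessary and sufficient condition for $f$ to be of bounded variation, and for the associated perforated plane to be connected by paths of finite length. This answers two questions of Zerner.
\end{abstract}
\maketitle

\section{Introduction}
In Lipschitz percolation \cite{DDGHS10} one looks for a Lipschitz function whose graph consists of open sites of a homogeneous percolation process. In the oriented model of \cite{KSV12} some lines of the lattice are much harder to cross than others. Interpolation percolation, introduced by Zerner \cite{Ze11}, goes further: every line has its own parameter, and the lines may lie densely.

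The model is as follows. Let $\X$ be a countable set and let $(\Y_x)_{x\in\X}$ be independent homogeneous Poisson point processes on $\R$ with intensities $\la_x>0$. A function $f$ is \emph{interpolating} if $f(x)\in\Y_x$ for all $x\in\X$. For $\X\subset\R$ this says that the graph of $f$ lies in
\[V:=\{(x,y)\in\R^2:\ x\notin\X\mbox{ or }y\in\Y_x\}.\]
The main result of \cite[Theorems 1 and 4]{Ze11} is that, for bounded $\X\subset\R$, the set $V$ is a.s.\ path-connected, and a continuous interpolating function a.s.\ exists, if and only if
\begin{equation}\label{zer}
\sum_{x\in\X}e^{-\la_x\eps}<\infty\quad\mbox{for all }\eps>0.
\end{equation}
This leaves open how regular the paths can be. Zerner asked for criteria for H\"older continuity and for bounded variation \cite[Open Problems 5(b) and 1]{Ze11}. To our knowledge the only earlier results in this direction are his own. He showed that a bounded increasing interpolating function exists if and only if $\sum_x1/\la_x<\infty$, that this condition is necessary for bounded variation if $\X=\N$ and, for instance, $(\la_n)$ is increasing, and that Lipschitz interpolation has a phase transition for $\X=\Z$ and constant intensities \cite[Theorems 6, 7 and 10]{Ze11}.

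We answer both questions for all $\X$ and all intensities. For the first one let $d$ be a metric on $\X$ such that
\begin{equation}\label{snow}
d^{\,p}\mbox{ is a metric for some }p>1.
\end{equation}
If $d=d_0^\alpha$ for a metric $d_0$ and $0<\alpha<1$, then (\ref{snow}) holds and the $d$-Lipschitz functions are the $\alpha$-H\"older functions. Another example is $d(x,y)=\omega(|x-y|)$ for a modulus of continuity $\omega$ with $\omega^p$ concave. Every continuous function on a compact interval admits such a modulus. (In these examples $d$-Lipschitz functions extend from $\X$ to the ambient space, so it suffices to construct them on $\X$.) For $o\in\X$ and $K>0$ let
\[H_o(K):=\{\exists f:\X\to\R\ \mbox{$K$-Lipschitz for $d$}:\ f(o)=0,\ f(x)\in\Y_x\mbox{ for all }x\ne o\}.\]
Let $T$ be a finite rooted tree whose vertices are distinct points of $\X$. Starting with $\theta_x=1$ at the leaves, put
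\[\theta_x:=\prod_{y\text{ child of }x}\left(1-e^{-Kd(x,y)\la_y\theta_y}\right).\]
Let $\theta(T,K)$ be the value at the root, and let $\Theta_o(K)$ be the infimum of $\theta(T,K)$ over all such trees with root $o$.

\begin{theorem}\label{main}{\rm\bf (H\"older functions)}
For every $p>1$ there is $c=c(p)>0$ such that, whenever $d^{\,p}$ is a metric on $\X$,
\[\Theta_o(cK)\ \le\ P[H_o(K)]\ \le\ \Theta_o(2K)\qquad\mbox{for all $o\in\X$ and $K>0$.}\]
A $d$-Lipschitz interpolating function exists a.s.\ if $\Theta_o(K)>0$ for some $K$, and a.s.\ does not exist otherwise.
\end{theorem}

No assumption is made on the dimension or the diameter of $\X$. The range $p>1$ is optimal, since the criterion is false for $p=1$, see Remark \ref{p1}. Proposition \ref{sep} gives a sufficient condition which does not involve trees. Varying $d$, we recover the criterion (\ref{zer}), now in any dimension.

\begin{cor}\label{cont}{\rm\bf (Continuous functions)}
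Let $(\X,d_0)$ be totally bounded. A uniformly continuous interpolating function exists a.s.\ if (\ref{zer}) holds, and a.s.\ does not exist otherwise.
\end{cor}

\begin{ex}\label{dyad}
Let $\X$ be the set of dyadic rationals in $(0,1)$ and let $0<\alpha<1$. Give the points $k2^{-n}$, $k$ odd, the intensity $2^{\alpha n}t_n$. Then an $\alpha$-H\"older interpolating function exists a.s.\ if and only if $\sum_ne^{-Kt_n}<\infty$ for some $K$. The critical order of $t_n$ is thus $\log n$.
\end{ex}

Our second result decides whether the paths in $V$ can have finite length.

\begin{theorem}\label{rect}{\rm\bf (Paths of finite length)}
Let $\X\subset\R$ be bounded. Suppose that there are a bounded increasing function $g:\X\to(0,\infty)$ and summable weights $w_x>0$ such that
\begin{equation}\label{R}
\prod_{i=1}^n\la_{x_i}^2w_{x_i}\big(g(x_i)-g(x_{i-1})\big)\ge1\quad\mbox{for all $n$ and all }x_1<\dots<x_n\mbox{ in }\X,
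\end{equation}
where $g(x_0):=0$. Then a.s.\ any two points of $V$ are joined by a path in $V$ of finite length, and there is a continuous interpolating function on $\R$ of bounded variation. If there are no such $g$ and $w$, then a.s.\ no interpolating function has bounded variation, and no path in $V$ of finite length leads from the left of $\X$ to the right of $\X$.
\end{theorem}

Condition (\ref{R}) uses only the order of $\X$. Composing with $\arctan$ therefore extends the statements about functions to unbounded $\X$. In contrast to (\ref{zer}), the order does matter.

\begin{cor}\label{perm}{\rm\bf (Rearrangements)}
Assign the intensities $\la_1\le\la_2\le\dots$ to distinct points of $\R$, and let $BV$ be the event that some interpolating function has bounded variation.
\begin{itemize}
\item[(a)] If $\sum_n1/\la_n<\infty$ then $P[BV]=1$ for every assignment.
\item[(b)] If $\sum_nn/\la_n^2=\infty$ then $P[BV]=0$ for every assignment.
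\item[(c)] In all other cases both $P[BV]=0$ and $P[BV]=1$ occur, even for $\X=\N$.
\end{itemize}
\end{cor}

Part (a) and the occurrence of $P[BV]=0$ in (c) are due to Zerner. Part (c) covers the permutations of $(n\log n)$ about which he asked.

\begin{rem}\label{01}{\bf (Compactness and 0-1-law)}
Since the sets $\Y_x$ are closed, pointwise limits of interpolating functions are interpolating. Hence $H_o(K)$ is the decreasing limit of the corresponding events for finite subsets of $\X$. The same holds for the existence of an interpolating function with a given bound on its supremum and its variation. In particular these sets are events. The existence of a $d$-Lipschitz interpolating function, or of one of bounded variation, is invariant under vertical shifts and so has probability 0 or 1, see \cite[Remark 1]{Ze11}.
\end{rem}

\begin{rem}{\bf (Sources of the methods)}
(a) The ladders in the proof of Theorem \ref{main} are a version of the dual paths of \cite{DDGHS10}.

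(b) Grouping difficult lines into a hierarchy of clusters is an idea used in \cite{KSV12}. The rule by which our clusters are merged or removed resembles strong disorder renormalization \cite{IM05}.

(c) The functions for Theorem \ref{rect} are built by successive corrections of a piecewise linear function, as in L\'evy's construction of Brownian motion and in \cite{Ze11}. The converse adds up first moment bounds over a chain of sets, as is done in \cite{PP94} and \cite[Theorem 7]{Ze11}. The extremal choice of $g$ which makes this possible is akin to Lewis' change of density \cite{Le78}.
\end{rem}

\section{Proofs, further results, and open problems}
We shall use the Harris inequality (increasing events are positively correlated; see \cite[Theorem 20.4]{LP17} for Poisson processes) and the BK inequality \cite{BK85} (for independent sites, the probability that several decreasing events occur on disjoint finite sets of sites is at most the product of their probabilities).

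\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Fix a tree $T$ with root $o$. For a vertex $x$ and $z\in\R$ let $G_x(z)$ be the event that there is a function $f$ on $x$ and its descendants with $f(x)=z$, with $f(y)\in\Y_y$ for $y\ne x$, and with $|f(y)-f(y')|\le Kd(y,y')$ along all edges. Its probability $\pi_x$ does not depend on $z$.

Let $y$ be a child of $x$. Cut $[z-Kd(x,y),z+Kd(x,y)]$ into $n$ equal parts. Since $\Y_y$ is independent of the events $G_y(\cdot)$, a given part contains some $z'\in\Y_y$ for which $G_y(z')$ occurs with probability at most $2Kd(x,y)\la_y\pi_y/n$. By the Harris inequality, and letting $n\to\infty$, no part does so with probability at least $\exp(-2Kd(x,y)\la_y\pi_y)$. Different children are independent. By induction $P[H_o(K)]\le\pi_o\le\theta(T,2K)$.
\end{proof}

Conditioning on $\Y_o$ shows that for $r>0$,
\begin{equation}\label{palm}
\begin{aligned}
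(1-e^{-\la_or})P[H_o(K)]&\le P[\exists\mbox{ interpolating $K$-Lipschitz $f$ with }0\le f(o)<r]\\
&\le\la_orP[H_o(K)].
\end{aligned}
\end{equation}
By Remark \ref{01}, the last assertion of Theorem \ref{main} thus follows from the two bounds.

For the lower bound we may assume that $\X$ is finite, by Remark \ref{01}. Neither side changes if $(d,K)$ is replaced by $(td,K/t)$, or $(d,\la)$ by $(td,\la/t)$. So we may also assume that
\[K=2,\qquad \la_x<1\mbox{ for all }x,\qquad d(x,y)>120\mbox{ for all }x\ne y.\]
We use the constants
\[\kappa:=2^{-1/p}-1/2>0,\qquad\beta:=\kappa/8,\qquad a:=600,\qquad L:=M^2.\]
Here $M$ is an integer which is sufficiently large in terms of $p$. After that, $\eps>0$ is chosen sufficiently small in terms of $M$ and $p$. We shall prove $P[H_o(2)]\ge\Theta_o(\eps)$, so that $c=\eps/2$.

Write $N(U,t):=\{x\in\X:d(x,U)\le t\}$. A \emph{site} $(x,n)\in\X\times\Z$ has \emph{height} $n$. It is \emph{closed} if $\Y_x\cap[n,n+1)=\emptyset$. A \emph{ladder} is a finite sequence of sites in which every step is
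\begin{itemize}
\item a \emph{climb} from a closed site $(x,n)$ to $(x,n+1)$, or
\item a \emph{slide} from any site $(x,n)$ to a site $(x',n')$ with $n'\le n-d(x,x')$,
\end{itemize}
and in which no climb is repeated. For a ladder $\ga$ let $\gain\ga$ be its last height minus its first height, and let $\diam\ga$ be the diameter of its projection to $\X$. Its \emph{score} is
\[\score\ga:=\gain\ga+\tfrac12\diam\ga.\]
A ladder without climbs has score at most 0. A ladder \emph{crosses} $U\times[h,h']$ if it stays in this set and leads from height $h$ to height $h'$. Let $q(U,h)$ be the probability that $U\times[0,h]$ is crossed.

\begin{lemma}\label{strip}
Let $h,n\in\N$. Then $q(U,nh)\le q(U,h)^n$. If $\X\times[0,h]$ is not crossed, there is an interpolating $2$-Lipschitz function with values in $[0,h)$.
\end{lemma}
\begin{proof}
Ladders rise by unit steps. So a crossing of $U\times[0,nh]$ contains crossings of all the strips $U\times[ih,(i+1)h]$, $0\le i<n$, and these are independent events. For the second claim let $m(x)<h$ be the largest height at which a ladder in $\X\times[0,h]$, started at height 0, can end above $x$. Then $(x,m(x))$ is not closed, and $m(y)\ge m(x)-d(x,y)-1$. Choose $f(x)\in\Y_x\cap[m(x),m(x)+1)$. For $x\ne y$ we get $|f(x)-f(y)|\le d(x,y)+2\le2d(x,y)$.
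\end{proof}

The next lemma is the only place where (\ref{snow}) is used.

\begin{lemma}\label{split}
Every ladder $\ga$ has an initial piece $\ga'$ and a final piece $\ga''$, with no step in common, such that $\score\ga+\kappa\diam\ga\le\score\ga'+\score\ga''$.
\end{lemma}
\begin{proof}
Let $D:=\diam\ga$. If $D=0$, take $\ga'=\ga$ and let $\ga''$ be its last site. Otherwise let $\ga'$ be the longest initial piece whose diameter $s_1$ satisfies $s_1^p\le D^p/2$. The next step is a slide over some distance $s_2$. Let $\ga''$ be the rest and $s_3$ its diameter. As $d^{\,p}$ is a metric, $s_1^p+s_2^p>D^p/2$ and $s_1^p+s_2^p+s_3^p\ge D^p$. Hence both $s_1+s_2$ and $s_2+s_3$ are at least $2^{-1/p}D$, and
\[\gain\ga\le\score\ga'+\score\ga''-\tfrac12(s_1+2s_2+s_3)\le\score\ga'+\score\ga''-(\tfrac12+\kappa)D.\qedhere\]
\end{proof}

Consider now a family of disjoint subsets $B$ of $\X$, called \emph{blocks}, each with a \emph{size} $\rho_B\in\{1,L,L^2,\dots\}$, such that
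\begin{itemize}
\item[(B1)] $\diam B\le a\rho_B$ and $q(N(B,M\rho_B),\rho_B)\le1/2$;
\item[(B2)] distinct blocks of the same size $\rho$ have distance greater than $M\rho$;
\item[(B3)] if $m$ blocks of size $\rho$ have mutual distances at most $t$, then $m\le e^{\beta t/\rho}$.
\end{itemize}
A \emph{$\rho$-ladder} is a ladder which climbs only in blocks of size at most $\rho$.

\begin{lemma}\label{dust}
Let $\rho\in\{L^{-1},1,L,\dots\}$, let $v$ be a site and $t\in\R$. The probability that some $\rho$-ladder starting at $v$ has score at least $t\rho$ is at most $e^{M-t/2}$. The same holds for ladders ending at $v$.
\end{lemma}
\begin{proof}
Reversing ladders and reflecting heights exchanges the two claims. We prove them by induction. The case $\rho=1/L$ is trivial, since then there are no climbs.

Let $B$ be a block of size $\rho$ and $m\in\Z$. A ladder starting in $B\times[m\rho,(m+1)\rho)$ can be prolonged by one slide so as to start at a fixed site of height $(m+1+a)\rho$. This lowers its score by at most $(a+1)\rho$. The end of a ladder can be treated likewise. Hence the lemma for a value $\rho'$ implies
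\begin{equation}\label{anchor}
P\left[\begin{array}{c}\mbox{some $\rho'$-ladder starting in $B\times[m\rho,(m+1)\rho)$}\\ \mbox{has score at least $t\rho$}\end{array}\right]\le\exp\Big(M-\frac{(t-a-1)\rho}{2\rho'}\Big),
\end{equation}
and the same for ladders ending there.

Assume the lemma for $\rho'=\rho/L$. In the rest of this proof distances, heights and scores are measured in units of $\rho$, and $c_1,c_2,\dots$ depend only on $p$, not on $M$. Let $\ga$ be a $\rho$-ladder from $v$ with $\score\ga\ge t$. Decompose it as
\[\ga=\eta_0\nu_1\eta_1\cdots\nu_n\eta_n,\qquad n\ge0,\]
as follows. The piece $\nu_i$ begins with the first climb after $\nu_{i-1}$ in a block of size $\rho$, say $B_i$. It ends with the last climb in $B_i$ before $\ga$ next leaves $N(B_i,M)$ or terminates. The $\eta_i$ are $\rho'$-ladders. Their diameters $D_i$ satisfy $D_i>M$ for $1\le i<n$, by (B2) if $B_{i+1}\ne B_i$ and by the choice of $\nu_i$ otherwise. Moreover, $\diam\ga\le\sum_iD_i+na+2M$.

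For $i<n$ split $\eta_i$ by Lemma \ref{split} and put
\[e_i:=\score\eta_i'+\score\eta_i''-\score\eta_i\ge\kappa D_i.\]
Put $\eta_n':=\eta_n$. Let $k_1,\dots,k_{3n+1}$ be the integer parts of the numbers $\score\eta_i'$, $\score\eta_i''$ and $\gain\nu_i$. From $\score\ga\ge t$ and the bound on $\diam\ga$ we get
\begin{equation}\label{type}
\sum_jk_j-\sum_{i<n}\lfloor e_i\rfloor-t+M+(a+3)n+1\ge0.
\end{equation}
The \emph{type} of $\ga$ consists of $n$, the blocks $B_i$, the numbers $k_j$, the numbers $\lfloor e_i\rfloor$ and $\lfloor D_i\rfloor$ for $i<n$, and the integer parts of the first and last heights of each $\nu_i$. Since $\gain\eta_i=\score\eta_i'+\score\eta_i''-e_i-D_i/2$, the other data leave at most $c_1^n$ possibilities for these heights.

If a ladder of a given type exists, then its pieces $\eta_i',\eta_i'',\nu_i$ witness the disjoint occurrence of $3n+1$ decreasing events determined by the type. The $j$-th event has probability at most $\min\{1,c_22^{-k_j}\}$. For $\eta_i'$ and $\eta_i''$ this follows from the induction hypothesis and (\ref{anchor}), because $\rho/\rho'=M^2$. For $\nu_i$ it follows from (B1), because $\nu_i$ crosses $k_j-1$ given strips of unit height above $N(B_i,M)$.

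We apply the BK inequality, multiply by the exponential of half the left side of (\ref{type}), and sum over all types. Each $k_j$ contributes $\sum_{k\in\Z}e^{k/2}\min\{1,c_22^{-k}\}<\infty$. Given $\lfloor D_i\rfloor=D$, the sum over $\lfloor e_i\rfloor$ contributes at most $c_3e^{-\kappa D/2}$. Given also $B_i$ (or $v$, if $i=0$), the candidates for $B_{i+1}$ have mutual distances at most $2D+2+a$. By (B3) there are at most $c_4e^{\kappa D/4}$ of them. Finally $D\ge M$ unless $i=0$. The probability in question is therefore at most
\[c_5\,e^{(M-t)/2}\Big(1+\sum_{n\ge1}c_5^ne^{-\kappa M(n-1)/4}\Big)\le e^{M-t/2}\]
if $M$ is large.
\end{proof}

Next we sort the points of $\X$ by a deterministic procedure, in stages $r=1,L,L^2,\dots$. During stage $r$ we write
\[s:=30r,\qquad R:=Ls.\]
At the start of each stage $\X$ is partitioned into \emph{clusters}. A cluster is either \emph{active} or a \emph{block} of some size $\rho_B\le r/L$. Each cluster $C$ has a \emph{skeleton} $S_C\subseteq C$ and an \emph{intensity} $\La_C>0$. Roughly speaking, $C$ acts like a single line of intensity $\La_C$, and it is active as long as this line is hard to cross at scale $r$. The following will hold at the start of stage $r$.
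\begin{itemize}
\item[(A1)] If $C$ is active, then $\La_Cr<L$ and $q(N(C,s),r)\le e^{-\La_Cr}$.
\item[(A2)] If $C$ is active, then $C\subseteq N(S_C,4s)$ and $\diam S_C\le1/\La_C$. Distinct active clusters have distance greater than $4s$.
\item[(A3)] Blocks satisfy (B1) and $1\le\La_B\rho_B<L$. Distinct blocks of the same size $\rho$ have distance greater than $30L\rho$.
\end{itemize}
In particular, blocks have diameter at most $r$. At the start of stage 1 each point $x$ is an active cluster with skeleton $\{x\}$ and intensity $\la_x$, and (A1)--(A3) hold.

Stage $r$ runs as follows. Give each block $B$ the \emph{weight} $w_B:=e^{-\beta r/\rho_B}\le e^{-\beta L}$. The \emph{suite} of $B$ consists of all blocks $B'$ with $\rho_{B'}\le\rho_B$ and $d(B,B')\le R$, including $B$. Call $B$ \emph{crowded} if its suite has total weight greater than 1. Choose a maximal family of crowded blocks whose distances from each other and from all active clusters exceed $3R$. These blocks and all active clusters are the \emph{seeds}. Join two seeds if their distance is at most $11R$, and call the connected components \emph{groups}.

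Consider a group with seeds $C_1,\dots,C_n$. Its \emph{layer} consists of all blocks within distance $5R$ of $C_1\cup\dots\cup C_n$. Different groups have disjoint layers. Let $W$ be the total weight of the layer. Let $C'$ be the union of the $C_i$ and of all blocks within distance $3R$ of them. The group is \emph{quiet} if it consists of one active cluster and $W\le1/10$.
\begin{itemize}
\item[(i)] If the group is quiet and $\La_{C_1}r\ge1$, then $C_1$ and the blocks within distance $5s$ of it are united into a block of size $r$, with the skeleton and the intensity of $C_1$.
\item[(ii)] Otherwise $C'$ becomes an active cluster with skeleton $\bigcup_iS_{C_i}$ and intensity
\[\La_{C'}:=(12\eps R)^{n-1}\,\La_{C_1}\cdots\La_{C_n}\,\exp\Big(-\sum_B\sqrt{w_B}\Big).\]
The sum is over those blocks of the layer which are not seeds. We say that these blocks are \emph{charged}.
\end{itemize}
All blocks which are not absorbed in this way remain as they are.

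\begin{lemma}\label{inv}
Properties {\rm(A1)--(A3)} hold at the start of every stage. In case {\rm(ii)}, $\La_{C'}\le\La_{C_i}$ for every active seed $C_i$.
\end{lemma}
\begin{proof}
Assume (A1)--(A3) up to the start of stage $r$.

\emph{Step 1: Any family of blocks with mutual distances at most $s$ satisfies {\rm(B1)--(B3)}.} Only (B3) needs proof. A crowded block lies within distance $3R$ of a seed, so its suite belongs to the layer of that seed's group. This group is not quiet, and the block is absorbed. Thus no block survives a stage at which it is crowded. Now let $m\ge2$ blocks of size $\rho$ have mutual distances at most $t$. We may assume $t\le s$, and (A3) gives $t>30L\rho$. Choose the power $r'$ of $L$ with $30r'<t\le30Lr'$. Then $\rho<r'<r$. At stage $r'$ our blocks belonged to each other's suites and were not crowded. Hence $m\le e^{\beta r'/\rho}\le e^{\beta t/\rho}$.

\emph{Step 2: For every group,}
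\begin{equation}\label{step}
1-q(N(C',R),r)\ \ge\ e^{-2W}\prod_{C_i\text{ active}}\big(1-e^{-\La_{C_i}r}\big).
\end{equation}
For a block $B$ let $E_B$ be the event that some $\rho_B$-ladder in $N(B,10r)\times[0,r]$ visits $B$ and has score at least $r$. Cutting such a ladder at a visit to $B$ gives two pieces, one of which has score at least $r/2$. By Step 1, Lemma \ref{dust} applies to the family of blocks which meet $N(B,10r)$. With $y:=r/\rho_B\ge M^2$ we obtain from (\ref{anchor})
\[P[E_B]\le2(y+1)\exp\big(M-(y/2-a-1)/2\big)\le e^{-\beta y}=w_B.\]

Suppose that $\ga$ crosses $N(C',R)\times[0,r]$, but that $N(C_i,s)\times[0,r]$ is not crossed for any active $C_i$. Each step of $\ga$ covers a distance of at most $r$, and these sets $N(C_i,s)$ are more than $2s$ apart. So $\ga$ visits a point $z$ outside all of them. Let $\ga^*$ be the maximal piece of $\ga$ which contains this visit and stays in $N(z,5r)$. Either $\ga^*=\ga$ and $\gain\ga^*=r$, or $\diam\ga^*\ge4r$ and $\gain\ga^*\ge-r$. In both cases $\score\ga^*\ge r$. Every cluster which meets $N(C',R)$ is an active seed of the group or a block of its layer, and $\ga^*$ avoids the former. Hence $E_B$ occurs for a block $B$ of the layer, namely for one of largest size in which $\ga^*$ climbs. Now (\ref{step}) follows from the Harris inequality, (A1) and $1-w_B\ge e^{-2w_B}$.

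\emph{Step 3: Case {\rm(i)}.} The right side of (\ref{step}) is at least $e^{-1/5}(1-e^{-1})>1/2$. The new block $B$ lies in $N(C_1,5s+r)$, so $N(B,Mr)\subseteq N(C',R)$. By (A2), $\diam B\le r+2(9s+r)\le ar$. Two new blocks have distance greater than $11R-2(5s+r)>R$. This proves (A3) for the next stage.

\emph{Step 4: Case {\rm(ii)}.} Put $u':=\La_{C'}r$. Put $u_i:=\La_{C_i}r$ if $C_i$ is active, and $u_i:=1$ if not. We claim that
\begin{equation}\label{u}
u'\le\delta^{n-1}u_1\cdots u_n\,e^{-\Gamma W},\qquad\mbox{where }\delta:=360\eps L,\quad\Gamma:=e^{\beta L/2}/4.
\end{equation}
Let the block $B$ be a seed. The other members of its suite are charged and belong to the suite of no other seed. They have weights at most $w_B$ and total weight greater than $1/2$. So they contribute at least $w_B^{-1/2}/2$ to the sum in (ii). Since $\La_Br<Lr/\rho_B\le\exp(w_B^{-1/2}/4)$, one half of that sum cancels all these factors $\La_Br$. The same argument shows that the charged blocks have total weight at least $W/2$. So the other half of the sum is at least $\Gamma W$. This proves (\ref{u}).

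Next we check that $u'<1$ and that $1-e^{-u'}$ is at most the right side of (\ref{step}). If the group is quiet, then $u_1<1$ and $u'\le u_1e^{-4W}$, and it suffices to note that $(1-e^{-u})/\sqrt u$ increases on $(0,1]$. If it is not quiet, then $n\ge2$ or $W>1/10$. In both cases (\ref{u}) gives $u'\le e^{-2W}\prod_iu_i/(2L)$, and it suffices to note that $u/(2L)\le1-e^{-u}$ for $u\le L$. Hence $q(N(C',R),r)\le e^{-u'}$. By Lemma \ref{strip}, (A1) holds for the next stage.

As to (A2), we have $C'\subseteq N(S_{C'},3R+r+4s)\subseteq N(S_{C'},4R)$. Two new active clusters have distance greater than $11R-2(3R+r)>4R$. The skeletons of two joined seeds have distance at most $12R$, and $\diam S_{C_i}\le r/u_i$. Let $u:=\min_iu_i<L$. By (\ref{u}), $u'\le(\delta L)^{n-1}u\le u$, which proves the last claim of the lemma. Moreover, since $\delta$ is small,
\[\diam S_{C'}\le\frac{nr}u+12R(n-1)\le\big(n+360L^2(n-1)\big)\frac ru\le(\delta L)^{1-n}\frac ru\le\frac r{u'}.\qedhere\]
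\end{proof}

It remains to compare the intensities of the clusters with trees.

\begin{lemma}\label{tree}
For every cluster $C$ and every $x\in S_C$ there is a tree $T$ with root $x$ such that $\la_x\theta(T,\eps)\le\La_C$. If $C$ is a block, the vertices of $T$ can be chosen in $C$.
\end{lemma}
\begin{proof}
The \emph{predecessors} of $C$ are $C$ itself and, recursively, the seeds from which a predecessor was formed. Thus $S_C$ consists of those initial singletons which are predecessors. Let $\D$ be the set of blocks charged in the formation of some predecessor.

Suppose that a block $B$ is charged when $C'$ is formed, but is not absorbed. At the next stage $B$ is within distance $5s$ of the active cluster $C'$. So it is not a seed, it belongs to the layer of the group of $C'$, and it is absorbed under either rule. Hence each $B\in\D$ is charged at most twice. It is absorbed into a predecessor without being a seed, unless $C$ is active and $B$ is still a block outside $C$. It follows that the members of $\D$ are disjoint from each other and from $S_C$, and that they lie in $C$ if $C$ is a block.

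For $B\in\D$ fix $x_B\in S_B$, and let $r$, $R$ and $w_B$ refer to the stage of its first charge. Then $d(x_B,S_C)\le6R$. So $\eps d(x_B,S_C)\La_B\le180\eps L^2r/\rho_B\le\beta r/(4\rho_B)$, and
\[1-e^{-\eps d(x_B,S_C)\La_B}\le1-w_B^{1/4}\le e^{-2\sqrt{w_B}}.\]
The weight of $B$ at a second charge is smaller than $w_B$. Whenever $n$ seeds are united, connect their skeletons by $n-1$ edges of length at most $12R$. This produces a spanning tree $T_0$ of $S_C$. Unwinding the definition of $\La_C$, we get
\begin{equation}\label{unw}
\La_C\ge\prod_{y\in S_C}\la_y\prod_{\{y,y'\}\in T_0}\eps d(y,y')\prod_{B\in\D}\big(1-e^{-\eps d(x_B,S_C)\La_B}\big).
\end{equation}
By induction over the stages, each $B\in\D$ contains a tree $T_B$ with root $x_B$ such that $\la_{x_B}\theta(T_B,\eps)\le\La_B$. Root $T_0$ at $x$ and attach each $T_B$ to a point of $S_C$ nearest to $x_B$. For the resulting tree $T$, the bound $1-e^{-t}\le t$ along the edges of $T_0$ shows that $\la_x\theta(T,\eps)$ is at most the right side of (\ref{unw}).
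\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix a power $r$ of $L$ with $30r\ge\diam\X$. Neither $P[H_o(2)]$ nor $\Theta_o(\eps)$ depends on $\la_o$, so we may let $\la_o<1/r$. By Lemma \ref{inv}, up to the start of stage $r$ the point $o$ always lies in the skeleton of an active cluster of intensity at most $\la_o$, since rule (i) cannot apply to such a cluster. Let $C$ be this cluster at the start of stage $r$. By (\ref{palm}), Lemma \ref{strip}, (A1) and Lemma \ref{tree},
\begin{equation}\label{end}
\la_orP[H_o(2)]\ge1-q(\X,r)\ge1-e^{-\La_Cr}\ge1-e^{-\la_or\Theta_o(\eps)}.
\end{equation}
Divide by $\la_or$ and let $\la_o\to0$.
\end{proof}

The same procedure gives a condition which is easier to check.

\begin{prop}\label{sep}{\rm\bf (Well separated lines)}
Assume (\ref{snow}), let $\la_o=\min_x\la_x$ and suppose that
\begin{equation}\label{sepc}
\sum_{y\ne x:\ \la_y\ge\la_x/2}e^{-K\la_yd(x,y)}\le\frac14\qquad\mbox{for all }x\in\X.
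\end{equation}
Then $P[H_o(2K/c)]\ge1/2$. In particular, a $d$-Lipschitz interpolating function exists a.s.
\end{prop}
\begin{proof}
Normalize as above, so that $\X$ is finite and (\ref{sepc}) holds with $K=c=\eps/2$. It still holds once $\la_o$ is made sufficiently small. We show by induction that every cluster $C$ has a skeleton of the form $\{x\}$, with $\la_x/2\le\La_C\le\la_x$. Then (\ref{end}) gives the claim.

Assume this at the start of stage $r$. Then $\la_x<2L/r$ for skeleton points of active clusters, and $\la_x<2L/\rho_B$ for that of a block $B$. Suppose that some block is crowded. The skeleton points of its suite have mutual distances at most $3R$. Apply (\ref{sepc}) to one of them with least intensity. Each of the others contributes at least the weight of its block, so the sum exceeds $1/2$, a contradiction. Two joined active clusters would similarly produce a term greater than $1/e$. So each group consists of one active cluster $C$, with skeleton $\{x\}$ say. If a block $B$ with skeleton $\{y\}$ is charged, then $\la_y\ge\La_B\ge L/r>\La_C\ge\la_x/2$. The same was true at earlier stages. Hence (\ref{unw}) and (\ref{sepc}) give $\La_{C'}\ge\frac34\la_x$.
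\end{proof}

\begin{proof}[Proof of Corollary \ref{cont}]
Assume (\ref{zer}). Choose $\eps_y>0$ tending to 0 along $\X$ with $\sum_ye^{-\la_y\eps_y}<\infty$. Choose $\eta_y>0$ such that $d_0(x,y)\ge\eta_y$ for the finitely many $x\ne y$ with $\la_x\le2\la_y$. Put
\[d(x,x')^2:=\sup_y\ \eps_y^2\min\{1,d_0(x,x')/\eta_y\}.\]
Then $d^2$ is a metric, and $d$-Lipschitz functions are uniformly continuous for $d_0$. In (\ref{sepc}) we have $d(x,y)\ge\eps_y$, so (\ref{sepc}) holds for large $K$.

The converse goes as in \cite{Ze11}. If the series in (\ref{zer}) diverges for some $\eps$, then for every $k$ it diverges over some ball of radius $1/k$. A.s.\ no interval of length $\eps$ with rational center meets all the $\Y_x$ with $x$ in this ball. So every interpolating function oscillates by at least $\eps/2$ on each of these balls.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{dyad}]
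The stars with root $o=1/2$ and leaves $1/2+2^{-n}$ show that $\Theta_o(K)\le\prod_{n\ge2}(1-e^{-Kt_n})$. This gives necessity. For sufficiency consider a term of (\ref{sepc}), and let $2^n$ be the larger of the denominators of $x$ and $y$. Then $|x-y|=j2^{-n}$ for some $j\in\N$, and $\la_y\ge2^{\alpha n}t_n/2$. So the sum is at most $2\sum_{n,j}\exp(-Kt_nj^\alpha/2)$, which tends to 0 as $K\to\infty$.
\end{proof}

\begin{rem}\label{p1}{\bf (The case $p=1$)}
By Example \ref{dyad} with $\alpha=1/2$ and $t_n=\sqrt n$, we have $\Theta_o(K)>0$ for some $K$. Since $1-e^{-t^2}\ge(1-e^{-t})^2$, replacing $K$, $d$ and all $\la_x$ by their squares turns $\theta(T,K)$ into a number which is at least $\theta(T,K)^2$. So $\Theta_o(K^2)>0$ for the Euclidean metric and the intensities $n2^n$. Nevertheless there is a.s.\ no Lipschitz interpolating function $f$. Otherwise, for some $k\in\N$, $f(x)+kx$ would be increasing and bounded on $\X$ and would interpolate the Poisson processes $\Y_x+kx$. As $\sum_x1/\la_x=\infty$, this has probability 0 by \cite[Theorem 6]{Ze11}.
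\end{rem}

\begin{problem}
Find a necessary and sufficient condition for Lipschitz interpolation on a general set $\X\subset\R$ with the Euclidean metric. This part of \cite[Open Problem 4]{Ze11} is not settled here.
\end{problem}

We turn to Theorem \ref{rect}. The notation of the preceding proofs is no longer in force. For finite $\X=\{x_1<\dots<x_n\}$ and $f:\X\to\R$ we put $f(x_0):=0$ and
\[\|f\|:=\sum_{i=1}^n|f(x_i)-f(x_{i-1})|,\qquad\En(f):=\sum_{i=1}^n\frac{(f(x_i)-f(x_{i-1}))^2}{g(x_i)-g(x_{i-1})}.\]

\begin{lemma}\label{energy}
Let $\X$ be finite and let $g$ and $w$ satisfy (\ref{R}). Then the minimum of $\En(f)$ over all interpolating $f$ has expectation at most $2^{16}\sum_xw_x$.
\end{lemma}
\begin{proof}
Identify $x$ with $g(x)$. Extend functions piecewise linearly, with value 0 at 0 and constant to the right of their last point. Then $\En(f)=\int(f')^2$.

We keep a list of \emph{strings}, which are subsets $B$ of $\X$ with disjoint convex hulls. Each string carries numbers $t_B,w_B>0$, and we put $s_B:=\sqrt{t_Bw_B}$. Initially the strings are the points $x$, with their weights $w_x$ and with $t_x:=1/(\la_x^2w_x)$, so that $s_x=1/\la_x$. By (\ref{R}), for any strings $B_1<\dots<B_n$ of the list and $B_0:=\{0\}$,
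\begin{equation}\label{str}
\prod_{i=1}^n\dist(B_{i-1},B_i)\ge\prod_{i=1}^nt_{B_i}.
\end{equation}
Take a string $B$ with minimal $t_B$. If all other strings of the list have distance at least $2^{-10}t_B$ from it, remove it. Otherwise unite it with a nearest string $B'$, at distance $m$ say, and put
\[t_{B\cup B'}:=t_Bt_{B'}/m,\quad w_{B\cup B'}:=\max\{w_B,w_{B'}\},\quad\tau:=\sqrt{m\min\{w_B,w_{B'}\}}.\]
Then $s_{B\cup B'}=s_Bs_{B'}/\tau$ and $32\tau\le\min\{s_B,s_{B'}\}$. The power $\tau'$ of 2 in $[16\tau,32\tau)$ is called the \emph{tolerance} of the gap between $B$ and $B'$. Both operations preserve (\ref{str}). Repeat until the list is empty.

A \emph{passage} of a string $B$ is an interpolating function on $B$ whose increment over each gap is at most the tolerance in absolute value. Each union discards the smaller of two weights. So the gaps of $B$ contribute at most $2^{10}\sum_{x\in B}w_x$ to the value of $\En$ at a passage. Call the intervals $[j\si,(j+1)\si)$, $j\in\Z$, \emph{$\si$-cells}, and let $\si_B$ be the power of 2 in $[s_B,2s_B)$.

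\emph{Claim.} Using $(\Y_x)_{x\in B}$ and auxiliary randomness, one can select in each $\si_B$-cell, independently and with probability $1/2$, a passage with values in this cell, in such a way that its first value is uniformly distributed in the cell.

For a single point this is clear, as $1-e^{-\la_x\si_x}\ge1/2$. Assume the claim for two strings $B<B'$ which are united. A \emph{match} is a pair of selected passages of $B$ and $B'$ such that the last value of the former and the first value of the latter lie in the same $\tau'$-cell. A match is a passage of $B\cup B'$. Given the selected passages of $B$, each of them is matched with probability $\tau'/(2\si_{B'})$. Let $\si:=\max\{\si_B,\si_{B'}\}$. The $\si$-cells are independent, and each contains at most one match. So each contains a match with probability $\si\tau'/(4\si_B\si_{B'})$, and the first value of this match is uniform in the cell. The expected number of matches in a $\si_{B\cup B'}$-cell is $\si_{B\cup B'}\tau'/(4\si_B\si_{B'})\ge1$. Hence there is one with probability at least $1-1/e$. Choosing one uniformly, and discarding it with a suitable probability, proves the claim.

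Now we define $f$ on the removed strings, in reverse order of their removal. When the turn of $B$ comes, let $\ell$ be the function defined so far. The string $B$ lies in a single component of the complement of 0 and the points already treated. Its distance from them is at least $2^{-10}t_B$, where for 0 we use (\ref{str}). The sets $\Y_x-\ell(x)$, $x\in B$, are independent of the past and have the same law as the $\Y_x$. Apply the claim to them. Let $\ph$ be the passage in the lowest cell $[J\si_B,(J+1)\si_B)$ with $J\ge0$ in which one is selected. Extend $\ph$ by 0 at the points already treated, and replace $\ell$ by $\ell+\ph$. Since $\int\ell'\ph'=0$, this increases $\En$ by
\[\En(\ph)\le2^{10}\sum_{x\in B}w_x+\frac{2(J+1)^2\si_B^2}{2^{-10}t_B}\le\big(2^{10}+2^{13}(J+1)^2\big)\sum_{x\in B}w_x.\]
As $E[(J+1)^2]=6$, the lemma follows by summing over $B$.
\end{proof}

\begin{lemma}\label{lower}
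Let $\X$ be finite and let $A(\X)$ be the minimum of $\max g+\sum_xw_x$ subject to (\ref{R}). With probability at least $3/4$, every interpolating $f$ satisfies $\|f\|\ge A(\X)/2048$.
\end{lemma}
\begin{proof}
Let $\mu$ be the measure on $\X$ with distribution function $g$. For $F=\{x_1<\dots<x_n\}$ let $\Psi_F(\mu,w)$ be the logarithm of the product in (\ref{R}), and let $\Psi_\emptyset:=0$. We minimize $\mu(\X)+\sum_xw_x$ under the concave constraints $\Psi_F\ge0$. Because of the constraint $F=\X$, the minimum is attained at a point with positive coordinates. We fix such a point $(\mu,w)$ and call $F$ \emph{tight} if $\Psi_F$ vanishes there. The constraints with $F\ne\emptyset$ are strictly feasible. So there are Lagrange multipliers $\pi_F\ge0$, supported on the nonempty tight sets, with
\begin{equation}\label{kkt}
\sum_{F\ni x}\pi_F=w_x\quad\mbox{and}\quad\sum_F\pi_F\frac{\partial\Psi_F}{\partial\mu(\{x\})}=1\qquad\mbox{for all }x\in\X.
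\end{equation}

We may assume that the support of $\pi$ is a chain. To see this, let $\chi_x\in L^2(\mu)$ be the indicator function of $\{y\le x\}$. The product of the increments of $g$ in (\ref{R}) is the Gram determinant of $(\chi_x)_{x\in F}$. Adding a point to $F$ multiplies it by a squared distance which decreases as $F$ grows. Hence $\Psi_F+\Psi_{F'}-\Psi_{F\cup F'}-\Psi_{F\cap F'}\ge0$ for all values of the variables. If $F$ and $F'$ are tight, this function vanishes at our point. So does its gradient, and $F\cup F'$ and $F\cap F'$ are tight. Thus equal amounts of mass can be moved from $F,F'$ to $F\cup F',F\cap F'$ without affecting (\ref{kkt}). A choice of $\pi$ which maximizes $\sum_F\pi_F|F|^2$ is therefore supported on a chain.

Enumerate $\X$ as $y_1,y_2,\dots$ so that the sets of this chain are initial segments, and write $w_k:=w_{y_k}$. Let $h_1,h_2,\dots$ be the Gram--Schmidt orthonormalization of $\chi_{y_1},\chi_{y_2},\dots$. Let $F=\{x_1<\dots<x_m\}$ be an initial segment and $x_0:=-\infty$. The normalized indicator functions of the intervals $(x_{i-1},x_i]$ are another orthonormal basis of the span of $h_1,\dots,h_m$. So $\sum_{k\le m}h_k(x)^2=\partial\Psi_F/\partial\mu(\{x\})$, and (\ref{kkt}) becomes
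\begin{equation}\label{lewis}
\sum_kw_kh_k(x)^2=1\qquad\mbox{for all }x\in\X.
\end{equation}
Integration gives $W:=\sum_kw_k=\mu(\X)=A(\X)/2$.

Given $f$, define $f'\in L^2(\mu)$ by $f(x)=\langle f',\chi_x\rangle$, and put $z_k:=\langle f',h_k\rangle/\sqrt{w_k}$. Let $F=\{y_1,\dots,y_m\}$ belong to the chain. The vector $(f(y_k))_{k\le m}$ is a triangular linear function of $(z_k)_{k\le m}$. Its determinant is $\prod_{k\le m}\la_{y_k}^{-1}$, because $F$ is tight. Summing over all interpolating functions on $F$, we obtain
\[E\Big[\sum_f\exp\Big(-8\sum_{k\le m}|z_k|^{1/2}\Big)\Big]=\Big(\int_\R e^{-8|z|^{1/2}}dz\Big)^m=16^{-m}.\]
So the probability that some $f$ has $\sum_{k\le m}|z_k|^{1/2}\le m/8$ is at most $(e/16)^m$. These bounds add up to less than $1/4$. Multiplying by $\pi_F$ and summing over the chain shows that, with probability at least $3/4$, every interpolating $f$ satisfies
\begin{equation}\label{big}
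\sum_kw_k|z_k|^{1/2}\ge W/8.
\end{equation}

On the other hand, let $\xi$ have law $\mu/W$ and let $\zeta$ be an independent fair sign. Then $\zeta\sum_{k\le m}\langle f',h_k\rangle h_k(\xi)$, $m\ge0$, is a martingale. Indeed, it is the conditional expectation of $\zeta f'(\xi)$ given the following information: whether $\xi\le\max_{k\le m}y_k$ and, if so, the sign $\zeta$ and the interval $(x_{i-1},x_i]$ which contains $\xi$. This martingale is bounded in $L^1$ by $\|f\|/W$. Its square function is $S(\xi)$, where $S^2:=\sum_kw_kh_k^2z_k^2$. Burkholder's weak type inequality \cite[Theorem 3.1]{Bu73} states that $t\,P[S(\xi)>t]$ is at most three times the $L^1$ bound. Hence $E[S(\xi)^{1/2}]\le2\sqrt{3\|f\|/W}$. By (\ref{lewis}) and Jensen's inequality,
\[\sum_kw_k|z_k|^{1/2}=\int\sum_kw_kh_k^2|z_k|^{1/2}d\mu\le\int S^{1/2}d\mu\le4\sqrt{W\|f\|}.\]
Together with (\ref{big}) this gives $\|f\|\ge W/1024$.
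\end{proof}

\begin{proof}[Proof of Theorem \ref{rect}]
Let finite sets $\X_n$ increase to $\X$, and write $\var f$ for the total variation of $f$.

Suppose that no $g$ and $w$ exist. Then $A(\X_n)\to\infty$, since otherwise a pointwise limit of minimizers would satisfy (\ref{R}) on $\X$. By Lemma \ref{lower}, for every $m$ an interpolating $f$ with $\sup|f|+\var f\le m$ exists with probability at most $1/4$. By Remark \ref{01}, a.s.\ no interpolating function has bounded variation. A path in $V$ of finite length from the left of $\X$ to its right would yield one: let $f(x)$ be the height at which the path first meets $\{x\}\times\R$.

Now assume (\ref{R}). By Lemma \ref{energy} and Fatou's lemma, a.s.\ the minimum of $\En$ on $\X_n$ is bounded by some finite $Z$ along a subsequence. A pointwise limit of minimizers is an interpolating function $f$ on $\X$ with
\[(\var f)^2\le Z\sup g\qquad\mbox{and}\qquad|f(x)-f(x')|^2\le Z\,|g(x)-g(x')|.\]
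It remains to remove the jumps. We first show that a.s.\ for all $y\in\R$ and $\eta>0$,
\begin{equation}\label{flat}
\begin{array}{l}\mbox{there is $\ph:\X\to[y-\eta,y+\eta]$ of bounded variation}\\ \mbox{with $\ph(x)\in\Y_x$ for all but finitely many $x$.}\end{array}
\end{equation}
It suffices to treat fixed rational $y$ and $\eta$. Since $f$ is a uniformly continuous function of $g$, there is a deterministic polynomial $Q$ with rational coefficients such that $\sup|f-Q\circ g|\le\eta$ with positive probability. The function $f-Q\circ g+y$ has bounded variation and interpolates the sets $\Y_x-Q(g(x))+y$, which have the same joint law as the $\Y_x$. So (\ref{flat}) has positive probability. Being a tail event, it has probability 1.

Fix such a realization, and extend $f$ and the functions $\ph$ to $\R$ without increasing their variation or the closure of their range. Let $a<b$, restrict $f$ to $[a,b]$, and give $f(a)$ and $f(b)$ arbitrary values. Suppose that $f$ has a jump $J=f(u+)-f(u)$, and let $\eta>0$. Choose $N>|J|/\eta$ and, by (\ref{flat}), functions $\ph_1,\dots,\ph_N$ with $|\ph_k-f(u)-kJ/N|\le\eta/N$. If $u'>u$ is close enough to $u$, then each $\ph_k$ is interpolating on $(u,u')$ and has variation at most $\eta/N$ there, and $|f-f(u+)|\le\eta$ on $(u,u']$. Cut $(u,u')$ into $N$ consecutive intervals and replace $f$ by $\ph_k$ on the $k$-th one. This changes $f$ by at most $|J|+2\eta$ and increases its variation by at most $5\eta$. Afterwards all one-sided jumps of $f|_{[u,u']}$ are at most $3\eta$. Jumps from the left are treated likewise.

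In round $n=1,2,\dots$ do this, on disjoint intervals, for the finitely many one-sided jumps greater than $2^{-n}$, with numbers $5\eta$ which add up to at most $2^{-n}$. The resulting functions have uniformly bounded variation and converge uniformly. The limit is continuous, has bounded variation, is interpolating on $(a,b)$, and takes the prescribed values at $a$ and $b$. So any two points of $V$ with different first coordinates are joined by a graph of finite length in $V$. Two points with the same first coordinate are joined through a third one. Finally, take $(a,b)\supseteq\X$ and extend by constants to obtain a function on $\R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{perm}]
(a) Take $w_x:=1/\la_x$ and $g(x):=\sum_{y\le x}w_y$.

(b) Assume (\ref{R}) and apply it to the points with intensities $\la_1,\dots,\la_n$. The product of the increments of $g$ is at most $(\sup g/n)^n$. Hence $(w_1\cdots w_n)^{1/n}\ge n/(\la_n^2\sup g)$. The left side is summable by Carleman's inequality.

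(c) The increasing order on $\N$ gives $P[BV]=0$ by \cite[Theorem 7]{Ze11}. Now assign $\la_n$ to a point $x_n\in(0,1)$, and let $\delta_n$ be the distance from $x_n$ to $\{0,x_1,\dots,x_{n-1}\}$. Take $g(x):=x$. Adding $x_n$ to a set of earlier points multiplies the product of the increments of $g$ by at least $\delta_n/2$. So (\ref{R}) holds with $w_n:=2/(\la_n^2\delta_n)$. If $(x_n)$ lists the dyadic rationals by increasing denominator, then $\delta_n\ge1/(2n)$, and these weights are summable.

To obtain the order type of $\N$, choose $1=N_0<N_1<\dots$ with $\sum_{n\ge N_j}n/\la_n^2\le4^{-j}$ for $j\ge1$. For $N_j\le n<N_{j+1}$ replace $x_n$ by $1-2^{-j}+2^{-j-1}x_n$. Then $\delta_n\ge2^{-j-2}/n$, and the weights are still summable.
\end{proof}

\begin{problem}
The criterion for continuous functions in \cite[Theorem 4]{Ze11} holds for general independent stationary random closed sets, whereas our proofs use the Poisson assumption. What replaces Theorems \ref{main} and \ref{rect} for stationary renewal processes?
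\end{problem}

\end{document}
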